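\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}
\newtheorem{rmk}[equation]{Remark}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\sT}{\mathcal T}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\newcommand{\Z}{\mathbf Z}
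\newcommand{\A}{\mathbf A}
\newcommand{\W}{\mathbf W}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\bz}{\mathbf z}
\newcommand{\zc}{\mathbf z^{\mathrm{cyc}}}
\newcommand{\CH}{\mathrm A}
\newcommand{\CHc}{\mathrm A^{\mathrm{cyc}}}
\newcommand{\CHK}{\mathrm A^{\mathrm{Kr}}}
\newcommand{\rH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\et}{\mathrm{\acute et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title{Cycle complexes of Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a complex of algebraic cycles to every Artin stack of finite presentation over a field, higher stacks included.
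It satisfies localization and homotopy invariance for vector bundle stacks, whatever the stabilizers, and for a $1$-stack its zeroth homology is Kresch's Chow group.
For $1$-stacks with affine stabilizers we show that it computes Khan's motivic complex, integrally, in all degrees and over every field.
More generally, we determine exactly the stacks over which this comparison holds universally.
As an application, we lift virtual fundamental classes and intersection products to Kresch's groups with no hypothesis on the stabilizers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\parskip 0.15cm

\section*{Introduction}

Our aim is to determine how much of the intersection theory of derived stacks can be expressed by algebraic cycles.
For an Artin stack $\X$ over a field $k$, Khan \cite{Khan} uses motivic sheaves to define complexes $\bz_n(\X)$, and constructs virtual fundamental classes and intersection products in their homology groups $\CH_n(\X,s)$.
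The link with cycles is his comparison theorem \cite[Thm.~B.1]{Khan}.
It identifies $\CH_n(\X)=\CH_n(\X,0)$ with Kresch's Chow group $\CHK_n(\X)$ \cite{Kresch}, provided that $k$ is perfect and $\X$ is a $1$-Artin stack of finite type, with quasi-compact separated diagonal and affine stabilizers.

We prove the comparison at the level of complexes, over any field, without separatedness, and for higher stacks.
A hypothesis on stabilizers is unavoidable, and we find its exact form.
By contrast, no such hypothesis is needed to do intersection theory with cycles.

Throughout, a \emph{stack} is a higher Artin stack, locally of finite type over $k$, which is quasi-compact and has quasi-compact iterated diagonals.
For a $1$-Artin stack this means quasi-separated and of finite type.

\subsection{Cycle complexes}

The first task is to find a cycle-theoretic counterpart of $\bz_n(\X)$.

\begin{mainthm}\label{thm:A}
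For every stack $\X$ and $n\in\Z$ there is a connective complex $\zc_n(\X)$ of algebraic cycles, with flat pullbacks and projective direct images, such that:
\begin{enumerate}
\item If $\X$ is a scheme, $\zc_n(\X)$ is Bloch's cycle complex.
If $\X$ is $1$-Artin, $\CHc_n(\X):=\pi_0\zc_n(\X)$ is canonically isomorphic to $\CHK_n(\X)$.
\item For every closed substack $\sZ\subseteq\X$ there is an exact triangle
\[ \zc_n(\sZ)\to\zc_n(\X)\to\zc_n(\X\smallsetminus\sZ). \]
\item For every vector bundle stack $\pi:\sV\to\X$ of relative dimension $d$, the map $\pi^*:\zc_n(\X)\to\zc_{n+d}(\sV)$ is invertible.
\end{enumerate}
\end{mainthm}

Thus Kresch's excision sequence always extends to a long exact sequence, and his homotopy invariance theorem \cite[Thm.~2.1.12(x)]{Kresch} holds without a stratification by global quotients.

\subsection{The comparison theorem}

For a geometric point $x$ of $\X$, the fppf homotopy sheaves $\pi_i(\X,x)$ are algebraic groups, and $G_x:=\pi_1(\X,x)$ is the stabilizer.

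\begin{mainthm}\label{thm:B}
Let $k$ be any field.
For every stack $\X$ there is a canonical map
\[ \cl_\X:\zc_n(\X)\to\bz_n(\X), \]
which in degree zero extends the map of \cite[Thm.~B.1]{Khan}.
The following are equivalent, where $n$ ranges over $\Z$ and $\Y$ over the stacks representable over $\X$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every geometric point $x$, the group $G_x$ is affine and $\pi_i(\X,x)_{\mathrm{red}}$ is unipotent for all $i\geq2$.
\item The maps $\cl_\Y$ are all invertible.
\end{enumerate}
If $\X$ is $1$-Artin, they are also equivalent to each of the following:
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item The maps $\cl_\Y:\CHK_n(\Y)\to\CH_n(\Y)$ are all surjective.
\item The complexes $\bz_n(\Y)$ are all connective.
\end{enumerate}
\end{mainthm}

For a $1$-Artin stack, (a) just says that the stabilizers are affine.
In characteristic $p$, it holds for $K(\mu_p,2)$, and fails for $K(\Gm,2)$ and for $K(\mu_\ell,2)$ with $\ell\neq p$ prime.

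\subsection{Virtual classes and intersection products}

When (a) fails, a motivic class need not come from a cycle.
Virtual fundamental classes nevertheless do, in a canonical way.

\begin{mainthm}\label{thm:C}
Let $f:\X\to\Y$ be a quasi-smooth morphism of relative virtual dimension $d$, between derived Artin stacks whose classical truncations are stacks in the above sense.
There are Gysin maps
\[ f^!:\CHc_n(\Y_\cl)\to\CHc_{n+d}(\X_\cl) \]
which lift those of \cite{Khan} along $\cl$.
They are functorial in $f$, agree with $f^*$ for $f$ smooth, and commute with flat pullback and projective direct image.
If $\X$ is a smooth stack of pure dimension, then $\CHc_*(\X)$ is a commutative ring and $\cl_\X$ is a ring homomorphism.
\end{mainthm}

In particular, every quasi-smooth derived $1$-Artin stack of finite presentation has a virtual fundamental class in Kresch's group.
Passing to the limit over quasi-compact opens, one also gets a product on the Chow groups of the stack $\mathfrak M_{1,0}$ of prestable curves, the case excluded in \cite{BaeSchmitt}.
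When (a) fails, we make no claim about injectivity of $\cl$, or about direct images along proper morphisms that are not projective.

\subsection{Cycles on coherent sheaves}

Totaro \cite{Totaro} and Edidin--Graham \cite{EG} represent Chow classes of a quotient stack by cycles on vector bundles.
Vector bundles do not extend from substacks, and this is why Kresch also allows projective morphisms.
We use coherent sheaves instead, since these do extend.
The total space of a coherent sheaf $\sF$ is usually not algebraic, but it has a Bloch complex $z_n(\X;\sF)$.
We define $\zc_n(\X)$ as a filtered colimit of such complexes.

Localization holds for each $\sF$ separately.
The reason is that the moving lemma of Bloch and Levine acts only on the simplicial variable, and so respects descent data.
Localization reduces the properties of $\zc_n$ to gerbes over fields.
The map $\cl$ arises by recognizing cycles as motivic classes with supports.

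\subsection{Prior work}

Kresch extends the excision sequence one step to the left when the open substack is a global quotient \cite[Prop.~4.2.1]{Kresch}.
Cela and Iribar L\'opez \cite{CI} explain that separatedness of the diagonal is not needed for the basic properties of his groups.
Their virtual pullbacks, like Kresch's, require a stratification by global quotients.
Aranha and Pstr\k{a}gowski \cite{AP} construct virtual classes of $1$-Artin stacks in Kresch's groups in the presence of global resolutions.

Comparisons of motivic Borel--Moore homology with cycle complexes are known for embeddable schemes \cite[Thm.~B.3]{Khan}, for separated schemes of finite type \cite{Taylor}, and in the equivariant setting \cite{KhanRavi}.
A rational form of Khan's theorem was announced by Bae and Park (see \cite[App.~B]{Khan}).
Our Lemma~\ref{lem:top} adapts \cite[Lems.~B.15, B.17, B.18]{Khan} to imperfect fields.

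Cycles on the total space of a coherent sheaf over a Deligne--Mumford stack were used by Chang--Li \cite{ChangLi}, and studied further in \cite{Lee}.
The map $\psi$ in Theorem~\ref{thm:Kresch} is modelled on their Gysin map.
The construction of $\cl$ follows Levine's homotopy coniveau tower \cite{LevineCon}.
Condition (a) is a slight weakening of To\"en's notion of special stack \cite{Toen}, in which the groups $\pi_i$, $i\geq2$, are themselves unipotent.

\subsection*{Conventions}

The characteristic of $k$ is $p\geq0$.
Schemes are of finite type, except for the Nisnevich atlases of Section~\ref{sec:comp}.
Flat morphisms have constant relative dimension.
A morphism is \emph{representable} if it is so by algebraic spaces, and \emph{projective} if it is a closed immersion into the projectivization of a coherent sheaf, followed by the projection.
We identify a vector bundle with its sheaf of sections.
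Complexes are regarded in $\mathrm D(\Z)$, and functoriality of $\zc_n$ is meant up to homotopy.
We use two general facts.

\begin{itemize}[leftmargin=2.2em]
\item[(E)] A coherent sheaf on a locally closed substack of $\X$ extends to $\X$.
The proof in \cite[15.4, 15.5]{LMB} applies to all stacks in our sense.
\item[(G)] A nonempty reduced stack has a nonempty open substack $\sU$ with the following properties \cite[Prop.~2.6 and its proof, Cor.~2.8]{Toen}.
The fppf truncations $\tau_{\leq i}\sU$ are stacks, and $\tau_{\leq0}\sU$ is an integral affine scheme.
Each map $\tau_{\leq i}\sU\to\tau_{\leq i-1}\sU$ is an \emph{$i$-gerbe}: fppf-locally on the target it is $K(G,i)$, for a flat finitely presented group algebraic space $G$.
An $i$-gerbe is a smooth universal homeomorphism.
\end{itemize}

A \emph{residual gerbe} of $\X$ is the generic fibre $\sG\to\Spec(K)$ of $\sU\to\tau_{\leq0}\sU$, for a locally closed $\sU\subseteq\X$ as in (G).

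\section{Cycles on coherent sheaves}

In this section we construct the complexes $z_n(\X;\sF)$ and prove localization for them.
For a scheme $P$, Bloch's group $z_m(P,r)$ \cite{Bloch} is freely generated by the \emph{admissible} subvarieties of $P\times\Delta^r$ of dimension $m+r$, namely those meeting each face $P\times\Delta^j$ in dimension $\leq m+j$.
Here $m$ is any integer.

\subsection{Construction}

Let $\sF$ be a coherent sheaf on a stack $\X$.
Its total space $\W(\sF)$ is the functor $T\mapsto\Gamma(T,\sF|_T)$ on affine $\X$-schemes.

A \emph{chart} of $\sF$ consists of a scheme $S$ smooth over $\X$, a vector bundle $E$ on $S$, and a surjection $E\to\sF|_S$.
We put $e(E)=\dim(S/\X)+\rk(E)$, and call the chart \emph{covering} if $S\to\X$ is surjective.
A \emph{roof} over two charts $(S_1,E_1)$ and $(S_2,E_2)$ consists of a smooth surjection $S'\to S_1\times_\X S_2$ from a scheme, a vector bundle $R$ on $S'$, and a surjection of coherent sheaves
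\[ R\to E_1|_{S'}\times_{\sF|_{S'}}E_2|_{S'}. \]
Then $R$ is a chart, and the morphisms of schemes $R\to E_i$ are smooth.
Covering charts and roofs exist, since $S$ and $S'$ may be taken affine.
By right exactness of pullback, both notions are stable under base change along morphisms representable by schemes.

\begin{defn}
Choose a covering chart $E$ and a roof $R$ over $(E,E)$.
We define a simplicial abelian group, also regarded as a complex, by
\[ z_n(\X;\sF):=\mathrm{Eq}\big(z_{n+e(E)}(E,\bullet)\rightrightarrows z_{n+e(R)}(R,\bullet)\big). \]
Data on $E$ whose two pullbacks to $R$ agree are called \emph{invariant}.
We write $z_n(\X):=z_n(\X;0)$.
\end{defn}

Stratify $\X$ by reduced substacks $\X_i$ over which $\sF$ is a vector bundle $\W_i$, of rank $r_i$.
A \emph{prime cycle} of dimension $m$ on $\W(\sF)\times\Delta^r$ is an integral closed substack of some $\W_i\times\Delta^r$ of dimension $m+r_i$.
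This notion is unchanged by refining the stratification.
A prime cycle defines a cycle on $E\times\Delta^r$, the closure of its inverse image.

\begin{lem}\label{lem:prime}
The group $z_n(\X;\sF)_r$ is freely generated by the prime cycles of dimension $n+r$ whose associated cycle on $E\times\Delta^r$ is admissible.
The complex $z_n(\X;\sF)$ does not depend on $E$ and $R$.
\end{lem}

\begin{proof}
Sort the components of a cycle on $E\times\Delta^r$ by the stratum over which their generic point lies.
Both pullbacks to $R$ respect this decomposition.
Over $\X_i$, the maps $E\to\W_i$ and $R\to E\times_{\W_i}E$ are smooth surjections.
By smooth descent for reduced closed substacks, the invariant cycles over $\X_i$ are the inverse images of cycles on $\W_i\times\Delta^r$.
This proves the first claim.
For the second, a roof over two covering charts is smooth and surjective over both, and admissibility can be tested after a smooth surjection.
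\end{proof}

\begin{rmk}\label{rmk:rat}
The boundaries in $z_n(\X;\sF)_0$ are exactly the divisors of the invariant elements of $\bigoplus_y k(y)^\times$, where $y$ ranges over the points of $E$ of dimension $n+e(E)+1$.
Indeed, one passes from cycles on $E\times\Delta^1$ to rational functions by norms, and back by graphs \cite[\S1.6]{Fulton}, and both constructions commute with smooth pullback.
In particular, $\pi_0z_n(\X)$ is the naive Chow group of cycles on $\X$ modulo rational equivalence.
\end{rmk}

\subsection{Basic operations}\label{ssec:ops}

For a surjection $q:\sF'\to\sF$, a flat morphism $f:\Y\to\X$ of relative dimension $d$, and a projective morphism $h:\sT\to\X$, there are maps
\begin{gather*}
q^*:z_n(\X;\sF)\to z_n(\X;\sF'),\qquad f^*:z_n(\X;\sF)\to z_{n+d}(\Y;f^*\sF),\\
h_*:z_n(\sT;h^*\sF)\to z_n(\X;\sF).
\end{gather*}
They are defined on prime cycles, one stratum at a time.
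On charts they are the usual operations on Bloch's complexes, so they are simplicial, functorial, and satisfy base change.
Lemma~\ref{lem:prime} also gives the following.

\begin{enumerate}[label=(Z\arabic*)]
\item If $\sF'$ is a vector bundle of rank $r$ with total space $\sV$, then $z_n(\X;\sF\oplus\sF')=z_{n+r}(\sV;\sF|_\sV)$.
\item If $f$ is a smooth universal homeomorphism, then $f^*$ is bijective.
\item The complex $z_n(\X;\sF)$ is unchanged on replacing $\X$ by $\X_{\mathrm{red}}$, and vanishes for $n>\dim(\X)$.
\item Let $\X\to B$ be a morphism to an integral scheme with function field $K$.
The colimit of $z_n(\X_U;\sF)$ over the nonempty opens $U\subseteq B$ is $z_{n-\dim B}(\X_K;\sF)$, formed over $K$.
\end{enumerate}

\subsection{Localization}

Let $P^\circ$ be open in a scheme $P$.
We say that a cycle in $z_m(P^\circ,r)$ \emph{extends} if its closure in $P\times\Delta^r$ is admissible.
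For a morphism $g:\Delta^a\to\Delta^b$, write $g^*$ for Gysin pullback along $\id\times g$.
It is defined on a cycle when the preimage of the support has the expected dimension, and it commutes with flat pullback in the first variable \cite[\S6.6]{Fulton}.

We need the following part of Levine's form \cite[Thm.~1.9]{LevineLoc} of Bloch's moving lemma \cite{BlochMov}.
It is the identity in top degree satisfied by the homotopy constructed there, applied to the components of $\alpha$ and of their intersections with the faces.

\begin{thm}[Bloch, Levine]\label{thm:moving}
Let $k$ be infinite, and let $\alpha\in z_m(P^\circ,N)$ be a cycle all of whose faces $d_i\alpha$ extend.
There are $\Z$-linear combinations $\Psi$, $H$ and $H_i$ of $k$-morphisms $\Delta^N\to\Delta^N$, $\Delta^{N+1}\to\Delta^N$ and $\Delta^N\to\Delta^{N-1}$, respectively, such that
\begin{equation}\label{eq:moving}
\alpha=\Psi^*\alpha+\partial(H^*\alpha)+\textstyle\sum_iH_i^*(d_i\alpha).
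\end{equation}
Each individual pullback is defined and admissible, and $\Psi^*\alpha$ and the $H_i^*(d_i\alpha)$ extend.
\end{thm}

\begin{prop}\label{prop:loc}
For a closed substack $\sZ\subseteq\X$ with complement $\sU$, there is an exact triangle
\[ z_n(\sZ;\sF|_\sZ)\to z_n(\X;\sF)\to z_n(\sU;\sF|_\sU). \]
\end{prop}

\begin{proof}
The first term is the kernel of the second map, so we must show that the cokernel $Q$ of that map is acyclic.
Fix an affine covering chart $E$.
Closure commutes with smooth pullback, so the image of the second map consists of the invariant cycles on $E|_\sU$ which extend to $E$.

Suppose that $k$ is infinite.
Using the normalized complex of $Q$, represent a class in $\pi_NQ$ by an invariant cycle $\alpha$ all of whose faces extend.
Every term of \eqref{eq:moving} is invariant, because the operators $g^*$ commute with the two pullbacks to $R$.
Hence the class is zero.

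Suppose that $k$ is finite.
The formation of $Q$ commutes with filtered unions of fields.
For each prime $\ell$, the previous case over the $\Z_\ell$-extension of $k$ shows that a given class dies in an extension of $\ell$-power degree.
Taking direct images, it is killed by a power of $\ell$.
Two different primes show that it is zero.
\end{proof}

\section{The cycle complex}

We now let $\sF$ grow, and prove Theorem~\ref{thm:A}.
For a family $(\sF_i)_{i\in I}$ of coherent sheaves on $\X$, denoted simply by $I$, put
\[ z_n(\X;I):=\varinjlim_{J}z_n(\X;\sF_J),\qquad \sF_J:=\bigoplus_{i\in J}\sF_i. \]
Here $J$ ranges over the finite subsets of $I$, and the transition maps are pullbacks along the projections.
The colimit is filtered, so (Z1)--(Z4) and Proposition~\ref{prop:loc} remain valid.

\subsection{Large families}

\begin{lem}\label{lem:dev}
Let $f:\Y\to\X$ be flat of relative dimension $d$, let $I$ be a family on $\X$, and let $I'$ be a family on $\Y$ containing $f^*I$.
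The induced map $\phi:z_*(\X;I)\to z_{*+d}(\Y;I')$ is invertible if its base change to every residual gerbe of $\X$ is.
\end{lem}

\begin{proof}
By noetherian induction we may assume that $\X$ is reduced and that $\phi$ is invertible over every proper closed substack.
By localization, the cone of $\phi$ is then unchanged by restriction to any nonempty open.
Choose the open as in (G) and apply (Z4).
\end{proof}

\begin{lem}\label{lem:unip}
Suppose that $G_x$ acts unipotently on the fibre $\sF(x)$ for every geometric point $x$.
Then $z_n(\X)\to z_n(\X;\sF)$ is invertible.
\end{lem}

\begin{proof}
We first show that $z_n(\X)\to z_{n+1}(\sT)$ is invertible for every $\Ga$-torsor $\sT$ over any stack $\X$.
By Lemma~\ref{lem:dev}, assume that $\X$ is a gerbe over a field $K$.
The torsor comes from $\tau_{\leq1}\X$, so by (Z2) we may assume that $\X$ is $1$-Artin.
It defines a homomorphism from the inertia to $\Ga$, whose image descends to a subgroup $H\subseteq\mathbf G_{a,K}$.
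The inertia acts trivially on the induced $(\Ga/H)$-torsor, which therefore comes from a torsor $T_0$ over $K$.
The group $\Ga/H$ is trivial or isomorphic to $\Ga$, so $T_0$ is $\Spec(K)$ or $\A^1_K$.

The map $\sT\to T_0$ is a gerbe: after extending $K$ it becomes $[\Ga/G]\to\Ga/H$, where $G$ acts through a surjection onto $H$.
By (Z2), our map is therefore pullback along $T_0\to\Spec(K)$ on Bloch's complexes.
This is invertible by homotopy invariance \cite[Thm.~2.1]{Bloch}.

For the lemma, we may again assume that $\X$ is a gerbe over a field.
Then $\sF$ is a vector bundle, and if it is nonzero, its invariants under the inertia form a nonzero trivial subbundle.
So $\sF$ is an iterated extension of copies of $\sO$, and its total space is a tower of $\Ga$-torsors.
\end{proof}

\begin{defn}
For a family $I$ and a geometric point $x$, let $K_x\subseteq G_x$ be the scheme-theoretic intersection of the kernels of the representations $\sF_i(x)$.
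The family is \emph{large} if each of its members occurs infinitely often, and $K_x$ acts unipotently on $\sF(x)$ for every $x$ and every coherent sheaf $\sF$ on $\X$.
\end{defn}

Large families exist: take infinitely many copies of each isomorphism class of coherent sheaves.
If all stabilizers are trivial, the empty family is large.

\begin{prop}\label{prop:large}
If $I$ is large and $I'\supseteq I$ is any family, then $z_n(\X;I)\to z_n(\X;I')$ is invertible.
\end{prop}

\begin{proof}
Passing to a filtered colimit, we may assume that $I'=I\sqcup\{\sF\}$.
By Lemma~\ref{lem:dev} we may replace $\X$ by a residual gerbe.
All the sheaves are then vector bundles.
Since $G_x$ is noetherian, there is a finite $J_0\subseteq I$ such that the kernel of $G_x$ on $\sF_{J_0}(x)$ acts unipotently on $\sF(x)$.
This holds for one geometric point, and hence for all.

Let $r=\rk(\sF_{J_0})$ and choose $m\geq r$ with $m-r+1>\dim(\X)-n$.
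The finite subsets $J\subseteq I$ containing $m$ disjoint copies of $J_0$ are cofinal.
For such a $J$, let $\sV$ be the total space of $\sF_J$ and put $n'=n+\rk(\sF_J)$.
By (Z1) it suffices to show that
\[ z_{n'}(\sV)\to z_{n'}(\sV;\sF|_\sV) \]
is invertible.
Let $\sV^\circ\subseteq\sV$ be the open substack where the $m$ tautological vectors span $\sF_{J_0}$.
Its complement has codimension at least $m-r+1$, hence dimension $<n'$.
By (Z3) and localization we may replace $\sV$ by $\sV^\circ$.
The stabilizers of $\sV^\circ$ act trivially on $\sF_{J_0}$, hence unipotently on $\sF$, and Lemma~\ref{lem:unip} applies.
\end{proof}

\begin{lem}\label{lem:pull}
Let $f:\Y\to\X$ be a morphism and $I$ a large family on $\X$.
Then $f^*I$ is large in each of the following cases:
\begin{enumerate}
\item every coherent sheaf on $\Y$ has a finite filtration whose graded pieces are pullbacks of coherent sheaves on $\X$;
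\item $f$ is projective;
\item $f$ is an immersion, a vector bundle, or an $i$-gerbe with $i\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y$ over $x$, the group $K_y$ attached to $f^*I$ maps to $K_x$.
So it acts unipotently on the fibre of any quotient of a pullback.
This gives (i).
For (ii), let $\sF$ be coherent on $\Y$.
For $m\gg0$ both $\sF(m)$ and $\sO(m)$ are quotients of pullbacks.
Thus $K_y$ acts unipotently on the fibre of the first and trivially on that of the second, hence unipotently on $\sF(y)$.
Immersions satisfy (i) by (E).
So do $i$-gerbes with $i\geq2$, since coherent sheaves depend only on the $1$-truncation.
Finally, a vector bundle is open in a projective bundle.
\end{proof}

\subsection{Definition and properties}

\begin{defn}
We set $\zc_n(\X):=z_n(\X;I)$ for a large family $I$.
\end{defn}

Two large families give isomorphic complexes, by comparison with their disjoint union.
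These identifications are canonical, because any two embeddings $a,b:I\to I'$ of large families induce homotopic maps.
Indeed, for a third large family $I''$, the maps induced by $a\sqcup\id$ and $b\sqcup\id$ agree after composition with the isomorphism $z_n(\X;I'')\to z_n(\X;I\sqcup I'')$.

For $f:\Y\to\X$ flat, $h:\sT\to\X$ projective and $\sF$ coherent on $\X$, we define
\begin{align*}
f^*&:\zc_n(\X)=z_n(\X;I)\to z_{n+d}(\Y;f^*I\sqcup I_\Y)\simeq\zc_{n+d}(\Y),\\
h_*&:\zc_n(\sT)=z_n(\sT;h^*I)\to z_n(\X;I)=\zc_n(\X),\\
\iota_\sF&:z_n(\X;\sF)\to z_n(\X;I\sqcup\{\sF\})\simeq\zc_n(\X),
\end{align*}
where $I_\Y$ is a large family on $\Y$.
Functoriality and base change are inherited from \S\ref{ssec:ops}.
The maps $\iota$ commute with $f^*$ and $h_*$, and $\iota_{\sF'}q^*\simeq\iota_\sF$ for every surjection $q:\sF'\to\sF$.
For finite $J\subseteq I$, the map $\iota_{\sF_J}$ is the structure map of the colimit, as one sees by computing it with the large family $I\smallsetminus J$.

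\begin{proof}[Proof of Theorem~\ref{thm:A}(ii) and (iii)]
Part (ii) follows from Proposition~\ref{prop:loc}, since large families restrict to large families.

For (iii), write $\sV=\mathbf V_\X(\sE)$ with $\sE$ perfect of Tor-amplitude $\leq0$, as in \cite[\S1.2]{Khan}.
By (ii) and noetherian induction we may assume that the sheaves $\sH_i=\pi_i(\sE^\vee)$ are vector bundles.
Then $\pi$ factors through a map $\rho:\sV\to\sH_0$ which is, locally on the target, the product of the $K(\sH_i,i)$ for $i\geq1$.
In particular $\rho$ is a smooth universal homeomorphism.

Locally, a coherent sheaf $\sF$ on $\sV$ is a representation of the vector group $\sH_1$, and $\rho^*\rho_*\sF$ is its subsheaf of invariants.
This subsheaf is nonzero if $\sF$ is.
By noetherianity, $\rho$ satisfies Lemma~\ref{lem:pull}(i).
Hence $\pi^*I$ is large whenever $I$ is, and (Z2) and (Z1) give
\[ \zc_{n+d}(\sV)=z_{n+d}(\sV;\pi^*I)=z_n(\X;I\sqcup\{\sH_0\}). \]
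We conclude by Proposition~\ref{prop:large}.
\end{proof}

\subsection{Comparison with Kresch}

For a scheme the empty family is large, so $\zc_n$ is Bloch's complex.
The next result completes the proof of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:Kresch}
For every $1$-Artin stack $\X$ there is an isomorphism $\varphi:\CHK_n(\X)\to\CHc_n(\X)$, compatible with flat pullback and projective direct image.
\end{thm}

\begin{proof}
We recall the definition in \cite[\S2.1]{Kresch}.
Let $\widehat A_n(\sT)$ be the colimit of the naive Chow groups $\pi_0z_n(\sT;\sE)$, over vector bundles $\sE$ on $\sT$ and surjections.
The group $\CHK_n(\X)$ is the colimit, over projective morphisms $h:\sT\to\X$ and inclusions of components, of certain quotients of $\widehat A_n(\sT)$.
One divides by the differences $g_{2*}\beta_2-g_{1*}\beta_1$, where $g_1,g_2:\sT'\to\sT$ are projective with $hg_1\simeq hg_2$, and the $\beta_j$ are cycles on bundles $g_j^*\sE_j$ with the same image in $\widehat A_n(\sT')$.
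Write $(h,\sE,\alpha)$ for the class of a cycle $\alpha$ on $\sE$.
The relations give $(hg,g^*\sE,\beta)=(h,\sE,g_*\beta)$ for $g$ projective.

Set $\varphi(h,\sE,\alpha)=h_*\iota_\sE(\alpha)$.
By the properties of $\iota$ and the functoriality of direct images, this respects all the relations and commutes with $f^*$ and $h_*$.

We construct an inverse.
Let $w$ be a prime cycle of dimension $n$ on $\W(\sF)$, and let $\Y\subseteq\X$ be the reduced closure of its image.
Let $\sT_\Y$ be the closure, in the Grassmannian of quotients of $\sF|_\Y$, of the open substack of $\Y$ where $\sF|_\Y$ is locally free.
It has a projective morphism $h_\Y$ to $\X$ and a universal quotient $q_\Y:h_\Y^*\sF\to\sE_\Y$.
If $V_w\subseteq\sE_\Y$ is the closure of $w$, then $w=h_{\Y*}q_\Y^*[V_w]$.
Put $\psi_\sF(w)=(h_\Y,\sE_\Y,[V_w])$.
We claim that
\begin{equation}\label{eq:psi}
\psi_\sF(h_*q^*\alpha)=(h,\sE,\alpha)
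\end{equation}
for every projective $h:\sT\to\X$, every surjection $q:h^*\sF\to\sE$ onto a vector bundle, and every cycle $\alpha$ on $\sE$.

We may assume that $\alpha=[V]$ is prime, and that $\sT$ is integral and dominated by $V$.
Let $\Y=h(\sT)$.
After a projective birational modification of $\sT$, we have $h=h_\Y g$ for a morphism $g:\sT\to\sT_\Y$.
The kernel of $g^*q_\Y$ is torsion, so $q$ factors through a surjection $g^*\sE_\Y\to\sE$.
Replacing $V$ by its inverse image, we may assume that $q=g^*q_\Y$.
None of these steps changes either side of \eqref{eq:psi}.
Now $g_*[V]$ is zero or of the form $m[V_w]$, with $w$ dominating $\Y$.
Both sides are accordingly zero or $m\,\psi_\sF(w)$, which proves the claim.

The same construction writes each generator of $z_n(\X;\sF)_1$ as $h_*q^*[V]$, with $V\subseteq\sE\times\Delta^1$ not contained in a face.
By \eqref{eq:psi}, $\psi_\sF$ sends its boundary to $(h,\sE,\partial[V])=0$.
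Since every prime cycle has the form $h_*q^*\alpha$, \eqref{eq:psi} also shows that the maps $\psi_\sF$ commute with surjections of sheaves and with projective direct images.
They therefore induce a map $\psi:\CHc_n(\X)\to\CHK_n(\X)$ with $\psi\iota_\sF=\psi_\sF$, commuting with direct images.
Finally,
\[ \varphi\psi\iota_\sF(w)=\iota_\sF(h_{\Y*}q_\Y^*[V_w])=\iota_\sF(w),\qquad \psi\varphi(h,\sE,\alpha)=h_*\psi_\sE(\alpha)=(h,\sE,\alpha).\qedhere \]
\end{proof}

\section{Comparison with motivic Borel--Moore homology}\label{sec:comp}

In this section we construct $\cl$ and prove that (a) implies (b) in Theorem~\ref{thm:B}.
For $a:\X\to\Spec(k)$ put $\omega_{\X,n}=a^!\Z^{\mathrm{mot}}(-n)[-2n]$, so that $\bz_n(\X)=\Maps_{\SH(\X)}(\mathbf 1,\omega_{\X,n})$.

We use the formal properties of $\bz_n$ from \cite{Khan}: localization, homotopy invariance, and functoriality and base change for fundamental classes (2.18, 2.20, 3.12 and 3.13 there).
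We also use that $\bz_n(\X)$ is the limit of the complexes $\bz_{n+\dim(S/\X)}(S)$ over the schemes $S$ smooth over $\X$ (2.6).
Finally, for $\X$ regular of pure dimension $d$, the fundamental class gives an isomorphism (3.31)
\begin{equation}\label{eq:dual}
\Z^{\mathrm{mot}}(d-n)[2d-2n]\simeq\omega_{\X,n}.
\end{equation}

\subsection{Cycle classes}

\begin{lem}\label{lem:top}
For a scheme $C$ of dimension $\leq m$, the complex $\bz_m(C)$ is concentrated in degree zero, where it is the group of $m$-cycles on $C$.
This identification is compatible with:
\begin{enumerate}
\item smooth pullback;
\item proper direct image;
\item intersection with principal divisors: if $t$ is a nonzero function on an integral scheme $V$, with zero scheme $i:V_0\to V$, then $i^![V]=\dv(t)$;
\item exterior products.
\end{enumerate}
\end{lem}

\begin{proof}
A connected regular affine $k$-scheme is a cofiltered limit of smooth schemes over the prime field, by Popescu's theorem.
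So its motivic cohomology vanishes in negative weights, and is $\Z[0]$ in weight zero.
The first claim follows from \eqref{eq:dual} and localization along a stratification by such schemes.
The class $[V]$ of an integral scheme is the one restricting to the fundamental class of its regular locus.
Part (i) is then functoriality of fundamental classes.

For (ii), let $g:V'\to V$ be a proper surjection of integral schemes.
If the dimension drops, $g_*[V']$ lies in a zero group.
Otherwise we may shrink $V$, and factor the extension of function fields into simple extensions.
So we may assume that both schemes are regular, and that $V'\subseteq\mathbf P^1_V$ is the zero scheme of a section of $\sO(b)$.
Since $c_1(\sO(b))=b\,c_1(\sO(1))$, its class is $b$ times that of a section of $\mathbf P^1_V\to V$.
Hence $g_*[V']=b[V]$.

For (iii), we may replace $V$ by its normalization, by (ii), base change and \cite[Prop.~1.4]{Fulton}.
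Shrinking around a generic point of $V_0$, we may assume that $V$ is regular and $t=u\varpi^b$, where $u$ is a unit and $\varpi$ cuts out a regular divisor $D$.
The class $[V_0/V]\in\rH^2_D(V,\Z(1))$ is pulled back along $t$ from that of $0\in\A^1$.
Up to a universal sign it is therefore the boundary of the unit $t\in\rH^1(V\smallsetminus D,\Z(1))$.
So $[V_0/V]=b[D/V]$, and $i^![V]=b[D]$.

Part (iv) follows from (i) and (iii), since an integral scheme is generically cut out by a regular sequence in a smooth scheme.
\end{proof}

Passing to the limit over smooth charts, we get $\bz_n(\X)=0$ for every stack $\X$ with $\dim(\X)<n$.

\subsection{Cycle class map}

Fix $n$ and write $\omega=\omega_{\X,n}$.
For a presheaf $W$ on affine $\X$-schemes, put
\[ \Gamma(W):=\varprojlim_{T\to W}\Maps_{\SH(T)}(\mathbf 1,\omega|_T). \]
This functor takes colimits to limits, satisfies Nisnevich descent, and inverts $\A^1$-homotopy equivalences over $\X$.
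Every Artin stack has a smooth atlas which is Nisnevich-locally surjective \cite[\S A.2]{Khan}.
Using \v Cech nerves and induction on the Artin level, we get $\Gamma(\Y)=\Maps_{\SH(\Y)}(\mathbf 1,\omega|_\Y)$ for a stack $\Y$ over $\X$.
If $\Y\to\X$ is smooth of relative dimension $d$, this is $\bz_{n+d}(\Y)$.

Let $\W=\W(\sF)$.
Scalar multiplication contracts $\W$ onto $\X$, so
\begin{equation}\label{eq:contr}
\Gamma(\W\times\Delta^r)\simeq\bz_n(\X).
\end{equation}
Let $E$ be a covering chart and $e=e(E)$.
A scheme over $\W$ lifts \'etale-locally to $E$, and two lifts are \'etale-locally related by the roof.
So an invariant closed subset $C_E\subseteq E\times\Delta^r$ determines a closed subset of every scheme over $\W\times\Delta^r$.
We call this a closed subset $C$ of $\W\times\Delta^r$, and write $\Gamma_C(\W\times\Delta^r)$ for the fibre of restriction to its complement.
We say that $C$ is \emph{admissible} if $C_E$ meets each face $E\times\Delta^j$, $j\leq r$, in dimension $\leq n+e+j$.

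\begin{lem}\label{lem:supp}
If $C$ is admissible, then $\Gamma_C(\W\times\Delta^r)$ is coconnective, and its $\pi_0$ is the subgroup of $z_n(\X;\sF)_r$ of cycles supported on $C$.
\end{lem}

\begin{proof}
Suppose first that $\X$ is an affine scheme and $E$ is a bundle on $\X$.
For an affine scheme $T$ over $\W$, the presheaf $T\times_\W E$ is a trivial torsor under a presheaf of $\sO$-modules.
It is thus $\A^1$-contractible over $T$.
Hence $\Gamma(W')\simeq\Gamma(W'\times_\W E)$ for every presheaf $W'$ over $\W$, and
\[ \Gamma_C(\W\times\Delta^r)\simeq\Gamma_{C_E}(E\times\Delta^r)\simeq\bz_{n+e+r}(C_E). \]
The claim follows from Lemma~\ref{lem:top}.

In general, consider the Nisnevich sheaf $\Y\mapsto\Gamma_C(\W_\Y\times\Delta^r)$ on Artin stacks smooth over $\X$.
On affine schemes it is discrete, and agrees with the sheaf of cycles supported on $C$, compatibly with smooth pullback.
A totalization of coconnective complexes is coconnective, and its $\pi_0$ is the equalizer of the first two terms.
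Since cycles satisfy smooth descent, we conclude by induction on the Artin level.
\end{proof}

\begin{constr}
Admissible subsets are stable under finite unions and under inverse image by the simplicial operators.
We therefore have a simplicial object
\[ [r]\mapsto\varinjlim_{C\text{ admissible}}\tau_{\geq0}\,\Gamma_C(\W\times\Delta^r) \]
of $\mathrm D(\Z)$.
By Lemma~\ref{lem:supp} its terms are the abelian groups $z_n(\X;\sF)_r$.
Its operators can be computed on $E$.
By functoriality and base change for fundamental classes, they are there the Gysin maps of projections and of faces.
So by Lemma~\ref{lem:top}(i) and (iii), this simplicial object is $z_n(\X;\sF)$.

Forgetting supports and using \eqref{eq:contr}, we obtain a map $z_n(\X;\sF)\to\bz_n(\X)$.
The whole construction is functorial in surjections of sheaves.
The colimit over a large family is the \emph{cycle class map} $\cl_\X:\zc_n(\X)\to\bz_n(\X)$.
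\end{constr}

\begin{prop}
The maps $\cl$ are compatible with smooth pullback, projective direct image, and localization triangles.
In degree zero they agree with the maps of \cite[Prop.~B.20]{Khan} whenever those are defined.
\end{prop}

\begin{proof}
Smooth pullback is given on both sides by restriction in $\Gamma$.
Let $h:\sT\to\X$ be projective and let $C\subseteq\W_\sT\times\Delta^r$ be admissible.
Then $h(C)$ is admissible.
Displaying coefficients, proper base change and the counit give maps
\[ \Gamma_C(\W_\sT\times\Delta^r,h^!\omega)\to\Gamma_{h(C)}(\W\times\Delta^r,h_*h^!\omega)\to\Gamma_{h(C)}(\W\times\Delta^r,\omega). \]
These are functorial in $r$, $C$ and $\sF$, and under restriction to opens of $\X$.
The composite is $h_*$ on cycles by Lemma~\ref{lem:top}(ii), and is $h_*$ on $\bz_n$ once supports are forgotten.
For a closed immersion $h$, functoriality under restriction to the complement gives a morphism of localization triangles.

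Finally, for a vector bundle $\pi:\sE\to\sT$ the construction gives $\cl(h_*\iota_\sE\alpha)=h_*(\pi^!)^{-1}[\alpha]$.
This is Khan's definition.
\end{proof}

\subsection{Schemes}

\begin{prop}\label{prop:schemes}
The map $\cl_X$ is invertible for every scheme $X$.
\end{prop}

\begin{proof}
By localization and noetherian induction, as in Lemma~\ref{lem:dev}, it suffices to treat the colimit of $\cl_U$ over the nonempty opens $U$ of a regular integral scheme.
Let $K$ be the function field and $q=\dim(U)-n$.
Both sides vanish if $q<0$.
Otherwise, by \eqref{eq:dual} and continuity, the colimit is the map
\[ \Big|\varinjlim_C\RG_C(\Delta^\bullet_K,\Z(q)[2q])\Big|\to\RG(K,\Z(q)[2q]), \]
where $C$ ranges over the closed subsets meeting all faces in codimension $\geq q$.
No truncation is needed, by Lemma~\ref{lem:top}.

This is the map $M_q^{(q)}(K)\to M_q(K)$ from the $q$th stage of the homotopy coniveau tower of $M_q=\Z(q)[2q]$.
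Levine's theorem \cite[Thm.~9.0.3]{LevineCon} states that for a motivic $\Omega$-spectrum $(M_q)_q$ over a perfect field, $(M_q^{(q)})_q\to(M_q)_q$ is the effective cover.
The motivic cohomology spectrum is effective.
So the map is invertible on all smooth schemes over the prime field, and on $K$ by passage to filtered colimits.
\end{proof}

\subsection{Artin stacks}

\begin{lem}\label{lem:gerbe}
Let $f:\Y\to\X$ be an $i$-gerbe with $i\geq2$, whose group $G$ has geometric fibres with unipotent reduced subgroup.
Then pullback along $f$ is invertible on both $\zc_*$ and $\bz_*$.
\end{lem}

\begin{proof}
For $\zc_*$ this follows from (Z2) and Lemma~\ref{lem:pull}.
For $\bz_*$ it can be checked on smooth affine charts of $\X$, and then on strata.
So we may assume that $\X=S$ is an integral regular affine scheme, which we are free to shrink.
The gerbe is then given by a commutative group $G$ over $S$ and a class in $\rH^{i+1}_{\mathrm{fppf}}(S,G)$.

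The generic fibre of $G$ is affine, hence an extension of a unipotent group by a group of multiplicative type \cite[IV, \S3, 1.1]{DG}.
By hypothesis the latter is infinitesimal.
After shrinking $S$, the group $G$ therefore has a filtration whose graded pieces are of two kinds:
\begin{enumerate}[label=(\arabic*)]
\item $\Ga$, or the kernel of a faithfully flat homomorphism $\Ga\to\Ga$;
\item if $p>0$, a group $\Lambda\otimes\mu_p$, with $\Lambda$ an \'etale local system of $\mathbf F_p$-vector spaces.
\end{enumerate}
The morphism $f$ factors accordingly into $i$-gerbes.
Both kinds are stable under base change, so after repeating the first reduction we may assume that $G$ is of kind (1) or (2).

Let $T$ range over the smooth affine $S$-schemes.
In case (1), $\RG_{\mathrm{fppf}}(T,G)$ is $\sO(T)$ or a complex $[\sO(T)\to\sO(T)]$ in degrees $0,1$.
In case (2), we use the exact sequence of \'etale sheaves
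\[ 0\to\sO^\times/p\xrightarrow{\mathrm{dlog}}Z\Omega^1\xrightarrow{1-C}\Omega^1\to0, \]
where differentials are taken over $\mathbf F_p$, $Z\Omega^1$ denotes closed forms and $C$ is the Cartier operator.
It holds on smooth $\mathbf F_p$-schemes \cite[III.4.14]{Milne}, and hence on regular ones by Popescu's theorem.
The last two terms are quasi-coherent, with $\sO$ acting on $Z\Omega^1$ through Frobenius.
So $\RG_{\mathrm{fppf}}(T,G)$ is the complex $[(\Lambda\otimes Z\Omega^1)(T)\to(\Lambda\otimes\Omega^1)(T)]$ in degrees $1,2$.

In both cases $\rH^{i+1}_{\mathrm{fppf}}(S,G)=0$, so $\Y=K(G,i)$.
Moreover $T\mapsto\RG_{\mathrm{fppf}}(T,G)[i]$ is a connective complex of presheaves, each term of which admits an $\sO$-module structure.
By the Dold--Kan correspondence, the restriction of $\Y$ to smooth affine $S$-schemes is the realization of a simplicial presheaf whose terms are finite products of these.
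Each such term is $\A^1$-contractible by scalar multiplication.
Since $\Y$ is smooth over $S$, Nisnevich descent shows that $\Gamma(\Y)$ is the limit of $\Gamma(T)$ over all $S$-morphisms $T\to\Y$ from smooth affine $S$-schemes.
Hence $\Gamma(\Y)\simeq\Gamma(S)$.
\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(b) in Theorem~\ref{thm:B}]
Condition (a) is inherited by stacks representable over $\X$, so we need only treat $\cl_\X$.
By localization we may assume that $\X$ is as in (G).
By Lemma~\ref{lem:gerbe} we may then replace $\X$ by $\tau_{\leq1}\X$.

A quasi-separated $1$-Artin stack of finite type with affine stabilizers is stratified by quotients $[P/\mathrm{GL}_N]$ of algebraic spaces (\cite[Prop.~3.5.9]{Kresch}, \cite[Prop.~2.6]{HallRydh}).
So we may assume that $\X$ is such a quotient.
As in the proof of Proposition~\ref{prop:large}, a sum of copies of the standard representation gives a vector bundle $\sV\to\X$ of rank $r$, with an open algebraic space $V^\circ$ whose complement has dimension $<n+r$.
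By homotopy invariance, localization and vanishing above the dimension, $\cl_\X$ is identified with $\cl_{V^\circ}$.
Finally $V^\circ$ is stratified by schemes, and Proposition~\ref{prop:schemes} applies.
\end{proof}

\section{Necessity of the hypothesis}

In this section we finish the proof of Theorem~\ref{thm:B}.
The stacks that occur are smooth, so we use \eqref{eq:dual} to write $\bz_*$ as motivic cohomology.

\subsection{Non-affine stabilizers}

\begin{prop}\label{prop:abelian}
Let $H$ be a smooth connected algebraic group with a surjection onto an abelian variety $A\neq0$.
Let $B$ be the dual of $A$, and $\Y=\mathrm BH\times B$.
Then for $s=1$ or $s=2$ we have $\rH^{2+s}(\Y,\Z(1))\neq0$.
In particular $\bz_{\dim(\Y)-1}(\Y)$ is not connective.
For the same $s$, the map $\cl:\CHK_*(\Y\times\Gm^s)\to\CH_*(\Y\times\Gm^s)$ is not surjective.
\end{prop}

\begin{proof}
For a smooth scheme $T$ we have $\RG(T,\Z(1))[1]\simeq\RG_{\mathrm{Nis}}(T,\Gm)$.
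Let $Q(T)$ be the cone of its map to $\RG_\et(T,\Gm)$.
By Hilbert's Theorem~90, $Q(T)$ lies in cohomological degrees $\geq2$.
The group $\rH^2Q(T)$ is torsion, because $\rH^2_\et(-,\Gm)$ is torsion on regular noetherian schemes.
Taking the limit over affine schemes $T$ smooth over $\Y$ gives an exact sequence
\[ \rH^3(\Y,\Z(1))\to\rH^2_\et(\Y,\Gm)\to\varprojlim_T\rH^2Q(T)\to\rH^4(\Y,\Z(1)). \]
A limit of torsion groups is a $\widehat\Z$-module.
A $\widehat\Z$-module has no nonzero homomorphism to $\Z$, being the product of a $3$-divisible group and a $2$-divisible group.
So one of the outer terms is nonzero as soon as there is a nonzero homomorphism $\rH^2_\et(\Y,\Gm)\to\Z$.

To construct one, let $\sigma:B\to\Y$ be the canonical section.
Given a $\Gm$-gerbe on $\Y$, subtract the pullback of its restriction along $\sigma$, and trivialize the result along $\sigma$.
The two induced trivializations on $B\times_\Y B=H\times B$ differ by a line bundle.
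This defines the first of the homomorphisms
\[ \rH^2_\et(\Y,\Gm)\to\Pic(H\times B)\to\Hom(H,A). \]
The second takes the classifying morphism $H\to\Pic_{B/k}$ and subtracts its value at the identity.
The target is a finitely generated free abelian group.
The Poincar\'e bundle defines a central extension $\widetilde H$ of $H_B$ by $\Gm$.
The gerbe $\mathrm B\widetilde H\to\Y$ is sent, up to sign, to the given surjection $H\to A$, which is nonzero.
This proves the first claim.

The group $\rH^{2+2s}(\Y\times\Gm^s,\Z(1+s))$ contains $\rH^{2+s}(\Y,\Z(1))$ as a direct summand, meeting the classes pulled back from $\Y$ only in zero.
On the other hand, $\CHK_*(\Y)\to\CHK_{*+s}(\Y\times\Gm^s)$ is surjective, by homotopy invariance and excision.
So the image of $\cl$ consists of pullbacks, and $\cl$ is not surjective.
\end{proof}

\subsection{Higher stabilizers}

\begin{prop}\label{prop:higher}
Let $\Y$ be a stack with a $k$-point and with $\tau_{\leq1}\Y=\Spec(k)$.
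If $\Y$ satisfies condition (b) of Theorem~\ref{thm:B}, then it satisfies (a).
\end{prop}

\begin{proof}
The empty family on $\Y$ is large.
So (Z2) and (b) show that $\RG(k',\Z(q))\to\RG(\Y_{k'},\Z(q))$ is invertible for all $q$ and all finite extensions $k'/k$.
Let $\ell\neq p$ be a prime.
On smooth schemes, the cone of $\RG(-,\Z/\ell(q))\to\RG_\et(-,\mu_\ell^{\otimes q})$ lies in degrees $>q$, by the Beilinson--Lichtenbaum conjecture \cite{Voevodsky}.
This property passes to limits, hence to $\Y_{k'}$.
Letting $q$ and $k'$ grow, we find
\begin{equation}\label{eq:acyclic}
\rH^j_\et(\Y_{\bar k},\Z/\ell)=0\qquad(j>0).
\end{equation}

Suppose that (a) fails, and let $i\geq2$ be minimal such that the reduced subgroup of $G=\pi_i(\Y_{\bar k})$ is not unipotent.
Then $G$ has a point of some prime order $\ell\neq p$.
The stack $\tau_{\leq i-1}\Y$ satisfies (a), hence (b), hence also \eqref{eq:acyclic}.
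We now work over $\bar k$, with coefficients $\Z/\ell$.

The higher direct images along $\tau_{\leq i}\Y\to\tau_{\leq i-1}\Y$ are constant, since the base has a single point with trivial stabilizer.
The Leray spectral sequence therefore gives $\rH^*(\tau_{\leq i}\Y)\simeq\rH^*(K(G,i))$.
The map $\Y\to\tau_{\leq i}\Y$ has $i$-connected fibres, so it is injective on $\rH^j$ for $j\leq i+1$.
Thus $\rH^i$ and $\rH^{i+1}$ of $K(G,i)$ vanish.

The first vanishing says that $\Hom(G,\Z/\ell)=0$, so multiplication by $\ell$ is surjective on $G$.
The induced map $K(G,i)\to K(G,i)$ is then classified by an element of $\rH^{i+1}(K(G,i),G[\ell])$, which is zero by the second vanishing.
So this map has a section, and on $\pi_i$ we get an endomorphism $u$ of $G$ with $\ell u=\id$.
This contradicts $G[\ell]\neq0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:B}]
Clearly (b) implies (c) and (d).
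Suppose that (a) fails at a geometric point.
By Chevalley's theorem, either the stabilizer has a smooth connected subgroup with a nonzero abelian quotient, or some $\pi_i$ with $i\geq2$ has a point of prime order $\ell\neq p$.
By (G), the homotopy groups form finitely presented families over the strata of $\X$, and both properties spread out.
So one of them holds at a point $x\in\X(\bar k)$.

For a stack over a finite extension $k'$ of $k$, the map $\cl$ is the same over $k$ and over $k'$, by \eqref{eq:dual} for $\Spec(k')$.
We may therefore assume that $x$ and the above data are defined over $k$.
Replacing $\X$ by the residual gerbe at $x$, we may also assume that $\tau_{\leq1}\X=\mathrm BG_x$.

Suppose that some $\pi_i(\X,x)$ with $i\geq2$ violates (a).
The stack $\X\times_{\mathrm BG_x}\Spec(k)$ is representable over $\X$, and violates (b) by Proposition~\ref{prop:higher}.
Otherwise $G_x$ contains a subgroup $H$ as in Proposition~\ref{prop:abelian}.
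That proposition gives stacks representable over $\mathrm BG_x$ which violate (b), (c) and (d).
This settles the $1$-Artin case.
In general their base changes to $\X$ still violate (b), by Lemma~\ref{lem:gerbe}.
\end{proof}

\section{Fundamental classes}

In this section we prove Theorem~\ref{thm:C}.
With Theorem~\ref{thm:A}(iii) available, we can follow the method of deformation to the normal bundle, as in \cite{Fulton,Kresch,Khan}.
For a derived stack we write $\CHc_*(\X)$ for $\CHc_*(\X_\cl)$.

\subsection{Principal divisors}

\begin{lem}\label{lem:div}
Let $t$ be a function on a stack $\sD$, with zero locus $\sD_0$.
There is a map $t^!:\CHc_n(\sD)\to\CHc_{n-1}(\sD_0)$ which kills the classes coming from $\sD_0$.
It commutes with flat pullback, with projective direct image, and with $s^!$ for any other function $s$.
\end{lem}

\begin{proof}
On a chart, send a subvariety $V$ to $\dv(t|_V)$ if $t|_V\neq0$, and to zero otherwise.
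This commutes with flat pullback and proper direct image of cycles.
In particular it preserves invariant cycles.

Suppose that $t|_V\neq0$ and $u\in k(V)^\times$.
The tame symbols $\partial_{V'}\{u,t\}$ along the prime divisors $V'$ of $V$ commute with smooth pullback, and the sum of their divisors is zero \cite[\S\S3, 4]{Rost}.
If $t|_{V'}\neq0$, the symbol is $t^{\ord_{V'}(u)}$.
Hence
\[ t^!\dv(u)=-\sum_{t|_{V'}=0}\dv(\partial_{V'}\{u,t\}). \]
By Remark~\ref{rmk:rat}, $t^!$ therefore preserves boundaries.
If also $s|_V\neq0$, the same identity for $\{s,t\}$ gives
\[ t^!s^![V]-s^!t^![V]=-\sum_{s|_{V'}=t|_{V'}=0}\dv(\partial_{V'}\{s,t\}). \]
If $s$ or $t$ vanishes on $V$, both terms on the left are zero.
Remark~\ref{rmk:rat} now gives $t^!s^!=s^!t^!$.
\end{proof}

\subsection{Gysin maps}

Let $f:\X\to\Y$ be as in Theorem~\ref{thm:C}.
The normal deformation \cite[Thm.~1.3]{Khan} is a quasi-smooth morphism $\X\times\A^1\to D_{\X/\Y}$ over $\Y\times\A^1$, compatible with base change in $\Y$.
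Over $\Gm$ it is $f\times\id$.
Over $t=0$ it is the zero section of the normal bundle $\pi:N_{\X/\Y}\to\X$, a vector bundle stack of relative dimension $-d$.
The truncation of $D_{\X/\Y}$ satisfies our quasi-compactness conditions, since those of its two strata do.

\begin{constr}
For $\alpha\in\CHc_n(\Y)$, choose $\tilde\alpha\in\CHc_{n+1}(D_{\X/\Y})$ extending the pullback of $\alpha$ to $\Y\times\Gm$, and set
\[ f^!\alpha:=(\pi^*)^{-1}t^!\tilde\alpha\in\CHc_{n+d}(\X). \]
By localization and Lemma~\ref{lem:div}, such an $\tilde\alpha$ exists and $f^!\alpha$ does not depend on it.
For $\Y=\Spec(k)$, the \emph{virtual fundamental class} of $\X$ is $f^![\Spec(k)]$.
\end{constr}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:div} and base change for $D_{\X/\Y}$, the Gysin maps commute with flat pullback, with projective direct image, and with $s^!$ for functions $s$ on $\Y$.

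Let $u:\Y\to\sZ$ be smooth.
The map $D_{\X/\Y}\to D_{\X/\sZ}$ is smooth, as can be checked over $\Gm$ and over $0$.
Indeed it is $u\times\id$ over $\Gm$, and the cotangent complex of $N_{\X/\Y}\to N_{\X/\sZ}$ is pulled back from that of $u$.
Pulling back $\tilde\alpha$ along this map gives
\begin{equation}\label{eq:smooth}
f^!u^*=(uf)^!.
\end{equation}
Since $\id^!=\id$, we get in particular $u^!=u^*$.

Now let $g:\Y\to\sZ$ be quasi-smooth, let $\alpha\in\CHc_*(\sZ)$, and choose $\tilde\alpha$ on $D_{\Y/\sZ}$.
Let $F$ be the composite $\X\times\A^1\to\Y\times\A^1\to D_{\Y/\sZ}$.
By homotopy invariance $F^!\tilde\alpha$ is pulled back from $\X$, so $(t-1)^!$ and $t^!$ agree on it.
Write $\pi$ and $0$ for the projection and the zero section of $N_{\Y/\sZ}$.
Using \eqref{eq:smooth} in the last step, we obtain
\[ (gf)^!\alpha=(t-1)^!F^!\tilde\alpha=t^!F^!\tilde\alpha=(0\circ f)^!\pi^*g^!\alpha=f^!g^!\alpha. \]

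We turn to compatibility with $\cl$.
Let $i:N_{\X/\Y}\to D_{\X/\Y}$ be the inclusion.
The same comparison of the fibres over $0$ and $1$, now using functoriality and base change for the motivic Gysin maps, gives $f^!\cl(\alpha)=(\pi^!)^{-1}i^!\cl(\tilde\alpha)$.
Choose $\tilde\alpha$ represented by a cycle with no component over $t=0$.
The map $i^!$ is induced by a morphism $i^*\omega_{D,n+1}\to\omega_{N,n}$, so it acts on the complexes $\Gamma_C$.
By Lemmas~\ref{lem:supp} and \ref{lem:top}(iii) it sends our cycle to its image under $t^!$.
Hence $\cl(f^!\alpha)=f^!\cl(\alpha)$.

Finally, a product of charts of $\sF$ and $\sF'$ is a chart of $\mathrm{pr}_1^*\sF\oplus\mathrm{pr}_2^*\sF'$.
Products of cycles therefore define exterior products on $\CHc_*$.
They commute with flat pullback and with $t^!$, hence with Gysin maps, and they commute with $\cl$ by Lemmas~\ref{lem:supp} and \ref{lem:top}(iv).
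For $\X$ smooth the diagonal $\delta$ is quasi-smooth, and we set $\alpha\cdot\beta=\delta^!(\alpha\times\beta)$.
By functoriality this product is associative and commutative, with unit $[\X]$.
The motivic product is given by the same formula, so $\cl$ is a ring homomorphism.
\end{proof}

\end{document}
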